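\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\parskip\smallskipamount
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\pr}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the growth theorem for one-dimensional\\
reverse immunization contact processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the supercritical nearest neighbour contact process on $\Z$,
modified so that a site is harder to infect the first time than afterwards.
Tzioufas proved a strong law and a central limit theorem for its rightmost
infected site, a strong law for its size, and complete convergence. His proof
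rests on a renormalization of the modified process due to Durrett and Schinazi.
We prove the same theorem, and survival with it, without that renormalization.
In its place we use a union bound and textbook estimates for the ordinary
contact process.
\end{abstract}

\section{Introduction and main results}\label{S1}

The \textit{three state contact process} with parameters $(\lambda,\mu)$ is the
Markov process $\zeta_t$ on $\{-1,0,1\}^{\Z}$ in which a site that has $j$ of
its two neighbours in state $1$ changes as follows:
\[
\begin{array}{rl}
-1\rightarrow 1 & \mbox{ at rate } \lambda j,\\
 0\rightarrow 1 & \mbox{ at rate } \mu j,\\
 1\rightarrow 0 & \mbox{ at rate } 1.
\end{array}
\]
Its survival properties were studied by Durrett and Schinazi \cite{DS} and by
Stacey \cite{S}. The states $1$, $0$ and $-1$ stand for infected, recovered and
never infected. The inequality $\mu\geq\lambda$, called \textit{reverse
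immunization}, thus says that a first infection leaves a site at least as
vulnerable as it was. For $\lambda=\mu$ the infected sites form the ordinary
contact process, whose critical value we denote by $\mu_c$. We write
$\bar\nu_\mu$ for its upper invariant measure and $\theta$ for the density of
this measure; see Liggett \cite{L}.

Let $\zeta^O_t$ start with the origin infected and every other site never
infected. Let $I_t$ be its set of infected sites, and put
\[
r_t=\sup I_t,\quad l_t=\inf I_t,\quad \rho=\inf\{t:I_t=\emptyset\},\quad
\beta=\pr(\rho=\infty).
\]
Weak convergence is denoted by $\Rightarrow$. We give a new proof of the
following theorem of Tzioufas \cite[Theorem 1.1]{T}. The assertion $\beta>0$,
which we also prove, is due to Durrett and Schinazi \cite{DS}.

\begin{thm}\label{main}
Suppose that $\mu\geq\lambda>0$ and $\mu>\mu_c$. Then $\beta>0$, and there are
constants $\alpha,\sigma^2\in(0,\infty)$ such that, conditionally on
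$\{\rho=\infty\}$ and as $t\to\infty$,

(i) $r_t/t\rightarrow\alpha$ almost surely;

(ii) $(r_t-\alpha t)/\sqrt t\Rightarrow N(0,\sigma^2)$;

(iii) $|I_t|/t\rightarrow 2\alpha\theta$ almost surely.

\noindent Moreover, without conditioning,

(iv) $I_t\Rightarrow(1-\beta)\delta_\emptyset+\beta\bar\nu_\mu$.
\end{thm}

Like \cite{T}, we follow Kuczek \cite{K} in cutting the trajectory of $r_t$
into i.i.d.\ pieces at \textit{break points}. The difficulty is to show that
these exist and are not far apart. In \cite{T} this is done through the
Bezuidenhout--Grimmett construction \cite{BG}, as extended to the three state
process in \cite{DS}. A comparison with oriented percolation, large deviations
for the percolation edge and restart arguments then give linear growth and
exponential bounds.

We avoid these steps. Between its extreme infected sites the process agrees
with the ordinary contact process started from $\Z$. By a union bound, the
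latter has no large gap anywhere in a space-time box of polynomial size. Hence,
each time the right edge tries to enter a new site, there are many infected
sites close behind it. They soon produce another try, and they do so by moving
through previously infected sites only, where $\lambda$ plays no part. Each try
succeeds with probability $\lambda/\mu$. This crude argument gives only
polynomial growth, but that is enough for survival and for all moments of the
break points. Linear growth is then a consequence of regeneration.

No result on the three state process is assumed. Apart from basic facts, we
quote only the estimates (\ref{edge})--(\ref{late}) for the ordinary contact
process. For the break points, which are auxiliary, we obtain all moments where
\cite{T} obtains exponential tails; Theorem \ref{main} needs only two moments.

Several ingredients are borrowed, although we prove them here. Monotonicity is
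in \cite{S}. The coupling of Subsection \ref{S22} is from \cite{T}, and for the
ordinary process it is classical \cite{D80}. The failed tries of the edge were
used in \cite{T2} to bound $\alpha$ from above. The crossing estimate inside the
proof of Proposition \ref{wait} is standard; a version of it appears in
Alvarenga and Valesin \cite[Section 2]{AV}. We arrange Kuczek's independence
argument as Foss and Zachary \cite{FZ} do. Parts \textit{(iii)} and
\textit{(iv)} are deduced from \textit{(i)} by the methods of Durrett and
Griffeath \cite{DG,G}, as they are in \cite{T}.

Section \ref{S2} contains the graphical construction and the coupling. The new
argument is in Section \ref{S3}. Break points and Theorem \ref{main} are
treated in Section \ref{S4}.

\section{Preliminaries}\label{S2}

From now on $\mu\geq\lambda>0$, $\mu>\mu_c$ and $p=\lambda/\mu$. Spatial
intervals are intervals of integers. A process is \textit{alive} while it has an
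infected site, and its \textit{right edge} is its rightmost infected site.

\subsection{The graphical construction}\label{S21}

On $\Z\times[0,\infty)$ we place \textit{recovery marks} at rate $1$ at each
site, and \textit{arrows} at rate $\mu$ from each site to each of its
neighbours, according to independent Poisson processes. Each arrow is
independently declared \textit{strong} with probability $p$, and \textit{weak}
otherwise. A recovery mark turns a $1$ into a $0$. An arrow from an infected
site infects its target, unless the arrow is weak and the target is in state
$-1$. This constructs the three state process simultaneously from all starting
configurations and times. We write $\omega$ for the whole collection of marks
and arrows, and $(\mathcal F_t)$ for its filtration.

Up to any fixed time there are, in both directions, infinitely many bonds of
$\Z$ that no arrow crosses. They cut $\Z$ into finite pieces that evolve
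separately. So the construction is well defined, and pathwise statements can be
checked one mark or arrow at a time. For example, every mark and arrow acts as
an increasing map on $\{-1,0,1\}^\Z$. Therefore two processes that are ordered
sitewise at some time remain ordered. We call this \textit{monotonicity}.

A \textit{path} moves forward in time, may follow arrows of either type, and
avoids recovery marks. Two paths cannot exchange order without meeting. The set
$\xi^A_t$ of sites reached at time $t$ by paths from $A\times\{0\}$ is the
ordinary contact process with parameter $\mu$. We put $\xi_t=\xi^\Z_t$, so that
$\xi_t\Rightarrow\bar\nu_\mu$ and $\pr(0\in\xi_t)\to\theta$. Paths read
backwards in time define the \textit{dual} process, which is again a contact
process. In particular $\pr(\xi_t\cap A=\emptyset)=\pr(\xi^A_t=\emptyset)$.

Since $\mu>\mu_c$, there are constants $a,\gamma,C\in(0,\infty)$ such that, for
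all $t\geq0$ and all finite $A\subset\Z$,
\begin{align}
\pr\big(\sup\xi_t^{(-\infty,0]}<at\big)&\leq Ce^{-\gamma t},\label{edge}\\
\pr\big(\xi^A\mbox{ dies out}\big)&\leq Ce^{-\gamma|A|},\label{large}\\
\pr\big(\xi^{\{0\}}_t\neq\emptyset,\ \xi^{\{0\}}\mbox{ dies out}\big)
&\leq Ce^{-\gamma t}.\label{late}
\end{align}
These estimates are due to Durrett and Griffeath \cite{DG}; see Corollary 3.22
and Theorems 3.29 and 3.23 in Chapter VI of \cite{L}. The third is used only for
part \textit{(iii)}.

\subsection{Coupling results}\label{S22}

For $A\subset\Z$ and an interval $J$, possibly unbounded, let $\zeta^{A,J}$ start
in state $1$ on $A\cap J$, in state $0$ on $J\setminus A$, and in state $-1$
outside $J$. Thus $\zeta^O=\zeta^{\Z,\{0\}}$. At all times the sites not in state
$-1$ form an interval.

\begin{lem}\label{couple}
(a) At each time $t$, the infected set of $\zeta^{A,J}$ is the intersection of
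$\xi^A_t$ with an interval.

(b) Let $J\subset J'$ be intervals with the same largest element, and let this
element belong to $A$. Then $\zeta^{A,J}$ and $\zeta^{A,J'}$ have the same right
edge for as long as $\zeta^{A,J}$ is alive.
\end{lem}

\begin{proof}
(a) The property holds at time $0$, and recovery marks preserve it. Consider an
arrow $x\to y$, and let $l$ and $r$ be the extreme infected sites just before it.
If $x,y\in[l,r]$, then $y$ is not in state $-1$, so the arrow has the same effect
on both processes. If $y\in[l,r]$ and $x\notin[l,r]$, then $y\in\{l,r\}$ is
already infected in both. If $y\notin[l,r]$, then nothing changes in $[l,r]$, and
the infected set either stays the same or gains the site $y\in\{l-1,r+1\}$, which
then belongs to $\xi^A_t$ as well.

(b) The right edge $r$ of a living process changes in just two ways. At an arrow
$r\to r+1$ it increases by one, unless the arrow is weak and $r$ equals its
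running maximum. At a recovery mark at $r$ that does not kill the process it
moves, by (a), to the nearest point of $\xi^A_t$ on its left. Neither these rules
nor the starting point distinguish $J$ from $J'$. By monotonicity
$\zeta^{A,J'}$ is alive whenever $\zeta^{A,J}$ is.
\end{proof}

Let $\bar\zeta=\zeta^{\Z,(-\infty,0]}$, and let $\bar r_t$ be its right edge.
Infinitely many negative sites have no recovery mark before time $t$, so the
infected set of $\bar\zeta_t$ is unbounded below. By Lemma \ref{couple} this set
is $\xi_t\cap(-\infty,\bar r_t]$, and
\begin{equation}\label{window}
r_t=\bar r_t\quad\mbox{and}\quad I_t=\xi_t\cap[l_t,r_t]\qquad\mbox{for }t<\rho.
\end{equation}

\begin{lem}\label{death}
For an integer $b\geq0$, let $\rho_b$ be the extinction time of
$\zeta^{\Z,[-b,b]}$. For all $s\geq0$,
\[
\pr(s\leq\rho_b<\infty)\leq2\,\pr(\bar r_t<-b\mbox{ for some }t\geq s).
\]
\end{lem}

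\begin{proof}
Suppose that $\rho_b<\infty$, and let $x$ be the last site to recover. By Lemma
\ref{couple}(b) and its mirror image, just before time $\rho_b$ the site $x$ is
both the right edge of $\zeta^{\Z,(-\infty,b]}$ and the left edge of
$\zeta^{\Z,[-b,\infty)}$. Hence at time $\rho_b$ the first edge is negative, if
$x\leq0$, or the second is positive, if $x\geq0$. As processes, these edges are
distributed as $b+\bar r$ and $-b-\bar r$.
\end{proof}

\section{Tail estimates}\label{S3}

We call a function of $n$ (or of $t$) \textit{negligible} if it is $O(n^{-q})$
for every $q$. This property is preserved under multiplication by a power of $n$
and under taking tail sums. A random variable with a negligible tail has all
moments.

An \textit{edge arrow} is an arrow from $\bar r_{t-}$ to $\bar r_{t-}+1$ at time
$t$. Let $N(t)$ be the number of edge arrows up to time $t$. Since $\bar r_{t-}$
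is determined by the past, $N$ is a Poisson process of rate $\mu$ with respect to
$(\mathcal F_t)$. The edge $\bar r$ increases only at edge arrows, and then by
one.

\begin{defn}
A \textit{trial} is an edge arrow whose target is in state $-1$ for $\bar\zeta$,
that is, one that occurs while $\bar r$ is at its running maximum. Let $T_0=0$,
and let $T_k$ be the time of the $k$th trial, or $\infty$ if there is none. When
$T_k<\infty$, put $x_k=\bar r_{T_k}$.
\end{defn}

The $T_k$ are stopping times. Whether the $k$th trial is strong or weak, at time
$T_k$ the site $x_k$ is infected, and the sites in state $-1$ are exactly those
to its right. Moreover $x_k$ is the number of strong arrows among the first $k$
trials, and each trial is strong with probability $p$ independently of the past.

The next proposition takes the place of the renormalization.

\begin{prop}\label{wait}
The probability that $T_{k+1}>T_k+\sqrt n/a$ for some $0\leq k\leq n$ is
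negligible.
\end{prop}

\begin{proof}
Put $u=\sqrt n/a$ and $m=\lfloor n^{1/4}\rfloor$.

\textit{There are no large gaps.} Let $B$ be an interval of $m$ sites and
$j\geq0$ an integer. If $\xi_s$ misses $B$ at some time $s\in[j,j+1]$, and no
arrow enters $B$ from outside during $(s,j+1]$, then $\xi_{j+1}$ misses $B$. The
strong Markov property at the first such $s$, duality and (\ref{large}) give
\begin{align*}
\pr\big(\xi_s\cap B=\emptyset\mbox{ for some }s\in[j,j+1]\big)
&\leq e^{2\mu}\,\pr(\xi_{j+1}\cap B=\emptyset)\\
&\leq e^{2\mu}Ce^{-\gamma m}.
\end{align*}
Let $G$ be the event that, at every time $s\leq nu$, the set $\xi_s$ meets every
interval of $m$ sites contained in $[-n,n]$. Summing over $B$ and $j$ shows that
$\pr(G^c)$ is negligible.

\textit{Many infected sites force a new trial.} On $\{T_k<\infty\}$ let
\[
A_k=\xi_{T_k}\cap(x_k-m^2,x_k].
\]
All sites of $A_k$ are infected in $\bar\zeta_{T_k}$. We claim that, on the event
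$\{T_k<\infty,\ |A_k|\geq m\}$,
\begin{equation}\label{next}
\pr(T_{k+1}>T_k+u\mid\mathcal F_{T_k})\leq Ce^{-\gamma m}+Ce^{-\gamma u}.
\end{equation}
Indeed, by (\ref{large}) and (\ref{edge}), outside an event of at most this
conditional probability there are two paths over the time interval
$[T_k,T_k+u]$, as follows. The first starts in $A_k$. The second starts in
$(-\infty,\min A_k]$ and ends at or beyond $\min A_k+au$, which exceeds $x_k$
because $au\geq m^2$. Either the first ends to the right of the second, or they
meet. In both cases some path from $A_k$ ends to the right of $x_k$. Until its
first step from $x_k$ to $x_k+1$ this path visits no site in state $-1$, so it
carries the infection of $\bar\zeta$. That step is therefore a trial, unless
another trial has occurred since $T_k$. This proves (\ref{next}).

\textit{Conclusion.} Suppose that $k\leq n$ is the first index with
$T_{k+1}>T_k+u$. Then $T_k\leq nu$ and $0\leq x_k\leq n$. Thus $(x_k-m^2,x_k]$ is
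a union of $m$ disjoint intervals of $m$ sites in $[-n,n]$, and on $G$ we have
$|A_k|\geq m$. The probability in the statement is therefore at most
$\pr(G^c)+(n+1)C(e^{-\gamma m}+e^{-\gamma u})$.
\end{proof}

In particular all the $T_k$ are almost surely finite. Hence $x_n$ is binomial
with parameters $n$ and $p$, and $x_n\to\infty$ almost surely. Since
$N(T_n)\geq n$, also $T_n\to\infty$, and
\begin{equation}\label{poly}
\pr(T_n<\sqrt n)\ \mbox{ and }\ \pr(T_n>n^2)\ \mbox{ are negligible,}
\end{equation}
the first by the Chernoff bound for $N(\sqrt n)$ and the second by Proposition
\ref{wait}.

\begin{prop}\label{survive}
We have $\beta>0$, and $\pr(T_n<\rho<\infty)$ is negligible.
\end{prop}

\begin{proof}
If $\bar r$ is negative at some time in $[T_n,T_{n+1}]$, it has to climb back to
$x_n$, so $N(T_{n+1})-N(T_n)\geq x_n$. This has probability at most
\[
\pr(x_n<pn/2)+\pr(T_{n+1}>T_n+\sqrt n/a)+\pr\big(N(\sqrt n/a)\geq pn/2\big),
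\]
which is negligible by Chernoff bounds and Proposition \ref{wait}. Taking tail
sums, and using (\ref{poly}) to replace $T_n$ by $n^2$, we find that
\begin{equation}\label{positive}
\pr(\bar r_t<0\mbox{ for some }t\geq s)\ \mbox{ is negligible in }s.
\end{equation}
By Lemma \ref{death} with $b=0$, so is $\pr(s\leq\rho<\infty)$. Taking $s=\sqrt n$
and using (\ref{poly}) again gives the second assertion.

It also follows from (\ref{positive}) that $\inf_t\bar r_t>-\infty$ almost
surely. Choose $b$ with $\pr(\inf_t\bar r_t<-b)<1/2$. By Lemma \ref{death} with
$s=0$, the process $\zeta^{\Z,[-b,b]}$ survives with positive probability. With
positive probability $\zeta^O_1$ equals its starting configuration, so $\beta>0$.
\end{proof}

\section{Main results}\label{S4}

Write $\bar\pr$ and $\bar\E$ for probability and expectation given
$\{\rho=\infty\}$. Subsection \ref{S41} establishes the following regeneration
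theorem, and Subsection \ref{S42} derives Theorem \ref{main} from it.

\begin{thm}\label{regen}
Under $\bar\pr$ there are finite random times $0=\tau_0<\tau_1<\cdots$ such that,
with
\[
X_n=r_{\tau_n}-r_{\tau_{n-1}},\quad \Psi_n=\tau_n-\tau_{n-1},\quad
M_n=\max_{\tau_{n-1}\leq t\leq\tau_n}|r_t-r_{\tau_{n-1}}|,
\]
the vectors $(X_n,\Psi_n,M_n)$, $n\geq1$, are i.i.d.\ and have all moments.
Moreover $\bar\E X_1>0$, and the law of $\Psi_1$ has no atoms.
\end{thm}

\subsection{Break points}\label{S41}

Let $\zeta^k$ be the process started at time $T_k$ with $x_k$ infected and all
other sites in state $-1$. Let $S_k$ be the event that it survives, so that
$S_0=\{\rho=\infty\}$. For $j<k$, let $S_{j,k}\in\mathcal F_{T_k}$ be the event
that $\zeta^j$ is alive at time $T_k$.

\begin{defn}
The point $(x_k,T_k)$ is a \textit{break point} if $S_k$ occurs. On $S_0$, let
$0=\tau_0<\tau_1<\cdots$ be the times of the break points. Put
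$K=\inf\{k\geq1:S_k\mbox{ occurs}\}$, so that $\tau_1=T_K$.
\end{defn}

Let $\omega_k$ be the part of $\omega$ after time $T_k$, translated so that
$(x_k,T_k)$ becomes the origin. By the strong Markov property, $\omega_k$ has the
law of $\omega$ and is independent of $\mathcal F_{T_k}$. The process $\zeta^k$
is a translate of $\zeta^O(\omega_k)$. Apply Lemma \ref{couple}(b) from time
$T_k$, with $A$ the infected set of $\bar\zeta_{T_k}$, $J=\{x_k\}$ and
$J'=(-\infty,x_k]$. Together with (\ref{window}) it gives
\begin{equation}\label{shift}
\bar r_{T_k+t}(\omega)-x_k=r_t(\omega_k)=\bar r_t(\omega_k)
\qquad\mbox{for }0\leq t<\rho(\omega_k).
\end{equation}
Now $x_k$ is the running maximum of $\bar r$ at time $T_k$. So, during the life
of $\zeta^k$, the trials of $\omega$ are the translates of those of $\omega_k$.
Consequently
\begin{equation}\label{stat}
\begin{gathered}
S_k=\{\omega_k\in S_0\},\qquad S_{k,k+n}=\{\omega_k\in S_{0,n}\},\\
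\omega_{k+n}=(\omega_k)_n\ \mbox{ on }S_k.
\end{gathered}
\end{equation}
Finally, let $j<k$. On $S_{j,k}$ the right edge of $\zeta^j$ at time $T_k$ is
$x_k$, by (\ref{shift}). Thus $\zeta^j\geq\zeta^k$ from that time on, by
monotonicity, and
\begin{equation}\label{past}
S_j\cap S_k=S_{j,k}\cap S_k .
\end{equation}

\begin{prop}\label{moments}
Under $\bar\pr$, the variables $K$, $\Psi_1$ and $M_1$ are finite and have all
moments.
\end{prop}

\begin{proof}
Consider the $n$ events $S_{in,(i+1)n}$, $1\leq i\leq n$. The $i$th belongs to
$\mathcal F_{T_{(i+1)n}}$. By (\ref{stat}) it is independent of
$\mathcal F_{T_{in}}$ and has probability at least $\beta$. If $K>n^2$, then
either none of these events occurs, or $S_{in,(i+1)n}\setminus S_{in}$ occurs for
some $i$. Hence
\[
\pr(K>n^2)\leq(1-\beta)^n+n\,\pr(T_n<\rho<\infty),
\]
which is negligible by Proposition \ref{survive}. By (\ref{poly}) and the bounds
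\begin{align*}
\pr(T_K>n^2)&\leq\pr(K>n)+\pr(T_n>n^2),\\
\pr(N(T_K)>n^2)&\leq\pr(T_K>n)+\pr(N(n)>n^2),
\end{align*}
the tails of $T_K$ and $N(T_K)$ are negligible too. The same holds under
$\bar\pr\leq\beta^{-1}\pr$. On $S_0$ we have $\Psi_1=T_K$. We also have
$M_1\leq N(T_K)$, because $r=\bar r$ goes from $0$ to $x_K\geq0$ with at most
$N(T_K)$ upward steps, each of size one.
\end{proof}

\begin{prop}\label{iid}
Under $\bar\pr$ there are infinitely many break points, and the vectors
$(X_n,\Psi_n,M_n)$, $n\geq1$, are i.i.d.
\end{prop}

\begin{proof}
By (\ref{past}), $S_0\cap\{K=k\}=B_k\cap S_k$, where
\[
B_k=S_{0,k}\setminus\bigcup_{0<j<k}S_{j,k}\ \in\ \mathcal F_{T_k}.
\]
Put $V_k=(x_k,T_k,\max_{t\leq T_k}|\bar r_t|)$. This vector is
$\mathcal F_{T_k}$-measurable, and $V_K=(X_1,\Psi_1,M_1)$ on $S_0$. For bounded
measurable $f$ and $g$,
\begin{align*}
\bar\E\big[f(V_K)g(\omega_K)\big]
&=\frac1\beta\sum_{k\geq1}\E\big[f(V_k)1_{B_k}\,g(\omega_k)1_{S_0}(\omega_k)\big]\\
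&=\bar\E\big[g(\omega)\big]\sum_{k\geq1}\E\big[f(V_k)1_{B_k}\big].
\end{align*}
Taking $g=1$ identifies the last sum as $\bar\E[f(V_K)]$. So, under $\bar\pr$,
the collection $\omega_K$ has law $\bar\pr$ and is independent of
$(X_1,\Psi_1,M_1)$. By (\ref{shift}) and (\ref{stat}), the $(n+1)$th vector of
$\omega$ is the $n$th vector of $\omega_K$. The result follows by induction.
\end{proof}

To complete the proof of Theorem \ref{regen}, note that $0\leq X_n\leq M_n$.
Since $x_k\to\infty$, the $X_n$ do not all vanish, so $\bar\E X_1>0$. Lastly,
$\Psi_1$ is the time of an arrow, and almost surely no arrow occurs at a given
time. Hence its law has no atoms.

\subsection{Proof of Theorem \ref{main}}\label{S42}

Proposition \ref{survive} gives $\beta>0$. Define
\[
\alpha=\frac{\bar\E X_1}{\bar\E\Psi_1},\qquad Z_n=X_n-\alpha\Psi_n,\qquad
\sigma^2=\frac{\bar\E Z_1^2}{\bar\E\Psi_1}.
\]
By Theorem \ref{regen}, $0<\alpha<\infty$ and the $Z_n$ are i.i.d.\ with mean
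zero and finite variance. As $X_1$ is an integer and $\Psi_1$ has no atoms,
$Z_1\neq0$ almost surely. Thus $0<\sigma^2<\infty$.

\begin{proof}[Proof of (i) and (ii)]
We work under $\bar\pr$. Let $n(t)=\max\{n:\tau_n\leq t\}$. By the strong law,
$n(t)/t\to1/\bar\E\Psi_1$ almost surely. Finite second moments and the
Borel--Cantelli lemma give $M_n+\alpha\Psi_n=o(\sqrt n)$ almost surely. Hence,
almost surely,
\[
\Big|r_t-\alpha t-\sum_{i=1}^{n(t)}Z_i\Big|
\leq M_{n(t)+1}+\alpha\Psi_{n(t)+1}=o(\sqrt t).
\]
Part \textit{(i)} now follows from the strong law for the $Z_i$. Part
\textit{(ii)} follows from Anscombe's theorem \cite[Section 1.3]{Gut}: if the
$Z_i$ are i.i.d.\ with mean zero and variance $v\in(0,\infty)$, and if random
indices $n(t)$ satisfy $n(t)/t\to c\in(0,\infty)$ in probability, then
$t^{-1/2}\sum_{i\leq n(t)}Z_i\Rightarrow N(0,cv)$.
\end{proof}

\begin{proof}[Proof of (iii)]
By \textit{(i)} and symmetry, $l_t/t\to-\alpha$ almost surely under $\bar\pr$.
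Put $D_t=|\xi_t\cap[-\alpha t,\alpha t]|$. By (\ref{window}), on
$\{\rho=\infty\}$,
\[
\big||I_t|-D_t\big|\leq|r_t-\alpha t|+|l_t+\alpha t|+2=o(t).
\]
So it suffices that $D_t/t\to2\alpha\theta$ almost surely under $\pr$. This is a
known property of the ordinary contact process (see the proof of Theorem 9 in
\cite{DG}), and we include a proof for completeness.

For large $t$ put $m=\lfloor t^{1/4}\rfloor$. Let $Y_x$ be the indicator that
some path from time $t-m$ to $(x,t)$ stays within distance $m^2$ of $x$. If
$Y_x\neq1_{\{x\in\xi_t\}}$, then the dual process from $(x,t)$ either travels
further than $m^2$ in time $m$, or lives for time $m$ and dies later. The first
event has negligible probability because the range of the dual grows at rate at
most $\mu$ on each side, and the second by (\ref{late}). Hence $\E Y_0\to\theta$,
and $D_t=\sum_{|x|\leq\alpha t}Y_x$ outside an event of negligible probability.

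Split this sum into residue classes modulo $2m^2+1$. Each class consists of
$(1+o(1))\alpha\sqrt t$ i.i.d.\ Bernoulli variables. The Chernoff bound in each
class shows that $\pr(|D_t/t-2\alpha\theta|>\varepsilon)$ is negligible for every
$\varepsilon>0$. By Borel--Cantelli we get almost sure convergence along
$t_j=\sqrt j$. For large $j$ and $t\in[t_j,t_{j+1}]$, the difference
$|D_t-D_{t_j}|$ is at most $2$ plus the number of marks and arrows that touch
$[-\alpha t_j,\alpha t_j]$ during $[t_j,t_{j+1}]$. This number is Poisson with
bounded mean, so it is $o(t_j)$ almost surely, again by Borel--Cantelli.
\end{proof}

\begin{proof}[Proof of (iv)]
Fix finite sets $H\subset F\subset\Z$, and let
$h=\bar\nu_\mu\{A:A\cap F=H\}$. On $\{\rho<\infty\}$ the set $I_t$ is eventually
empty. On $\{\rho=\infty\}$ we have $l_t\to-\infty$ and $r_t\to\infty$, so
eventually $I_t\cap F=\xi_t\cap F$ by (\ref{window}). It therefore suffices to
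show that
\begin{equation}\label{cc}
\pr(\rho=\infty,\ \xi_t\cap F=H)\rightarrow\beta h.
\end{equation}
Fix $s$, and for $t\geq s$ let $\xi'_t$ be the set of sites reached at time $t$
by paths from $\Z\times\{s\}$. This set contains $\xi_t$, is independent of
$\mathcal F_s$, and has the law of $\xi_{t-s}$. As $t\to\infty$,
\[
\pr(\xi'_t\cap F\neq\xi_t\cap F)
\leq|F|\,\big(\pr(0\in\xi_{t-s})-\pr(0\in\xi_t)\big)\rightarrow0,
\]
and so $\pr(\rho>s,\ \xi_t\cap F=H)\to\pr(\rho>s)\,h$. Since
$\pr(s<\rho<\infty)\to0$ as $s\to\infty$, this proves (\ref{cc}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} {\sc Alvarenga, I.} and {\sc Valesin, D.} (2026). Interface for
variants of the contact process. arXiv:2602.23149.

\bibitem{BG} {\sc Bezuidenhout, C.} and {\sc Grimmett, G.} (1990). The critical
contact process dies out. {\em Ann. Probab.} {\bf 18} 1462--1482.

\bibitem{D80} {\sc Durrett, R.} (1980). On the growth of one dimensional contact
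processes. {\em Ann. Probab.} {\bf 8} 890--907.

\bibitem{DG} {\sc Durrett, R.} and {\sc Griffeath, D.} (1983). Supercritical
contact processes on $\Z$. {\em Ann. Probab.} {\bf 11} 1--15.

\bibitem{DS} {\sc Durrett, R.} and {\sc Schinazi, R.} (2000). Boundary modified
contact processes. {\em J. Theoret. Probab.} {\bf 13} 575--594.

\bibitem{FZ} {\sc Foss, S.} and {\sc Zachary, S.} (2013). Stochastic sequences
with a regenerative structure that may depend both on the future and on the past.
{\em Adv. Appl. Probab.} {\bf 45} 1083--1110. arXiv:1212.1475.

\bibitem{G} {\sc Griffeath, D.} (1979). {\em Additive and Cancellative
Interacting Particle Systems.} Lecture Notes in Math. {\bf 724}, Springer, Berlin.

\bibitem{Gut} {\sc Gut, A.} (2009). {\em Stopped Random Walks: Limit Theorems and
Applications}, 2nd ed. Springer, New York.

\bibitem{K} {\sc Kuczek, T.} (1989). The central limit theorem for the right edge
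of supercritical oriented percolation. {\em Ann. Probab.} {\bf 17} 1322--1332.

\bibitem{L} {\sc Liggett, T.} (1985). {\em Interacting Particle Systems.}
Springer, New York.

\bibitem{S} {\sc Stacey, A.} (2003). Partial immunization processes. {\em Ann.
Appl. Probab.} {\bf 13} 669--690.

\bibitem{T} {\sc Tzioufas, A.} (2011). On the growth of one-dimensional reverse
immunization contact processes. {\em J. Appl. Probab.} {\bf 48} 611--623.
arXiv:1010.0629.

\bibitem{T2} {\sc Tzioufas, A.} (2011). Rates of convergence for the three state
contact process in one dimension. arXiv:1102.2810.

\end{thebibliography}

\end{document}
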